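\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bqq}{\bar{\mathbb Q}}
\newcommand{\HH}{{\mathcal H}^n}
\newcommand{\PP}{\mathcal P}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bs}{\backslash}
\newcommand{\para}[1]{\vskip 3mm\noindent{\bf #1}}

\begin{document}

\title{\bf Volumes of hyperbolic manifolds and the Borel regulator: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

All hyperbolic manifolds below are connected, oriented, complete and of finite
volume. Chains and homology have rational coefficients, and the homology of a
group is that of the underlying discrete group. We write $\bqq$ for the
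algebraic closure of $\QQ$ in $\CC$.

\para{1. Volumes and algebraic $K$-theory.}
In even dimensions the Gauss--Bonnet formula reduces the volume of a hyperbolic
manifold to its Euler characteristic. Goncharov found a substitute for the Euler
characteristic in odd dimensions. Let $r_m:K_{2m-1}(\CC)\to\RR$ be the Borel
regulator, whose definition and normalization are recalled in s.~2.2.

\begin{theorem}[{[G], theorem 1.1}]\label{main}
Let $m\ge2$. A hyperbolic manifold $M$ of dimension $2m-1$ determines an element
$\gamma(M)\in K_{2m-1}(\bqq)\otimes\QQ$ with
$$r_m(\gamma(M))=\vol(M).$$
This element is natural: if $M'\to M$ is an orientation preserving Riemannian
covering of degree $D$, for example an isometry, then $\gamma(M')=D\cdot\gamma(M)$.
\end{theorem}

The purpose of this paper is to give a short proof. There is no restriction on
the number or the shape of the cusps, and $M$ need not be spin. Averaging over
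the two orientations gives an element that does not depend on the orientation.

\para{2. The two steps of the proof.}
Let $\langle x,y\rangle=x_0y_0-x_1y_1-\dots-x_ny_n$, and let
$\HH=\{\langle x,x\rangle=1,\ x_0>0\}$ be the hyperbolic space. Its volume form
$\omega$ equals $dx_1\wedge\dots\wedge dx_n$ at the point $o=(1,0,\dots,0)$. Let
$SO^+(n,1)$ be the group of its orientation preserving isometries. Set
$$k:=\bqq\cap\RR,\qquad G:=SO^+(n,1)\cap GL_{n+1}(k).$$
An invariant closed form can be integrated over the homology classes of a group
(s.~2.1).

\begin{theorem}\label{class}
A hyperbolic manifold $M$ of dimension $n\ge3$ determines a class
$[M]\in H_n(G)$, natural in the above sense, with $\int_{[M]}\omega=\vol(M)$.
\end{theorem}

This is clear for compact $M$; the difficulty lies in the cusps. Cutting them off
leaves a chain $c$ whose boundary is the sum of the cross sections $z_j$. The
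dilation $\delta_j$ of ratio $2$ at the $j$-th cusp multiplies the homology class
of $z_j$ by $2^{n-1}$, so $2^{n-1}z_j-\delta_jz_j$ bounds a chain $w_j$. But
$\delta_j$ belongs to $G$, so $\delta_jz_j=z_j$ as chains of $G$. Therefore
\begin{equation}\label{formula}
c-\frac1{2^{n-1}-1}\sum_jw_j
\end{equation}
is a cycle of $G$. Its class is $[M]$, and Stokes' formula gives its volume.

\begin{theorem}\label{spin}
For $n=2m-1\ge3$ there is an explicit homomorphism
$s:H_n(G)\to K_n(\bqq)\otimes\QQ$ with $r_m(s(\xi))=\int_\xi\omega$ for all $\xi$.
\end{theorem}

This comes down to the fact that for odd $n$ the product of all $n$ Dirac
matrices is a scalar. Theorem \ref{main} follows at once, with
$\gamma(M):=s([M])$.

\para{3. Earlier work.}
There are two proofs of theorem \ref{main} in [G]; I refer to the arXiv version.
The second uses mixed Tate motives and also yields results on scissor
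congruences, which I do not reprove. The first, in chapter 3, obtains a relative
class from an ideal triangulation and finds its volume by moving a base point to
infinity. It then lifts the class to the homology of $GL_N$ by spectral
sequences, and computes the Borel class of the half-spinor representation through
compact dual spaces, the Euler class and the Pfaffian.

Kuessner [Ku] points out that this proof tacitly assumes a single cusp. He treats
any number of cusps by means of a ``cuspidal completion'' of classifying spaces
and arguments from [CJ]. See [KiK] for other locally symmetric spaces and [NY]
for dimension three.

The following ideas are borrowed. The use of the fundamental class, of rigidity
and of the half-spinor representation is Goncharov's. The principle that an inner
automorphism which rescales translations kills their homology is classical, see
[DS]. Goncharov applies it in $GL_N$ ([G], lemma 3.15). Emery, studying
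quasi-arithmetic lattices, applies it in the isometry group itself ([E], \S5),
and computes volumes with ideal simplices; this is the closest precedent for
theorem \ref{class}. Invariant primitives at the cusps are a known device, see
[PP] for $n=3$. Lemma \ref{trace} is the hyperbolic version of the familiar
computation with the Clifford generator [ABS] of $\pi_{2m-1}(U)$.

What I have not seen elsewhere is the closed formula (\ref{formula}) and the
resulting proof. It needs no ideal simplices, no limit at the boundary, no
spectral sequence and no characteristic classes. The cusps are removed before
spinors appear, so nothing has to be known about the action of the cusp groups on
spinors.

\para{4. Organization of the paper.}
Chapter 2 recalls definitions. Theorem \ref{class} is proved in chapter 3 and
theorem \ref{spin} in chapter 4. Besides textbook material we use the two
classical facts about lattices stated in s.~3.1, on which the earlier proofs also
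rely. No result of [G], [Ku] or [E] is used.

\section{Invariant forms and the Borel regulator}

\para{1. Integration over chains of a group.}
Let $L$ be a group and $F_\bullet$ a free resolution of the trivial
$\QQ[L]$-module $\QQ$. For a subgroup $A\subset L$ the complex of coinvariants
$C_\bullet(A):=(F_\bullet)_A$ computes $H_*(A)$. Multiplication by $g\in L$ maps
$C_\bullet(A)$ to $C_\bullet(gAg^{-1})$, and induces the same map on homology as
conjugation by $g$. {\it The chains $c$ and $gc$ have the same image in
$C_\bullet(L)$.}

Suppose that $L$ acts smoothly on a contractible manifold $X$. The complex
$S_\bullet(X)$ of smooth singular chains is a resolution of $\QQ$. So there is an
equivariant map of resolutions $\sigma:F_\bullet\to S_\bullet(X)$, unique up to
equivariant homotopy ([Br], I.7). Using $\sigma$ we integrate $A$-invariant
$p$-forms on $X$ over chains in $C_p(A)$. Stokes' formula holds, so a closed form
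gives a functional on $H_p(A)$. By the uniqueness of $\sigma$ this functional is
independent of the choices and is functorial: for a homomorphism $\rho:L\to L'$,
a $\rho$-equivariant smooth map $f:X\to X'$ and a closed $L'$-invariant $p$-form
$\alpha$ on $X'$,
\begin{equation}\label{funct}
\int_{\rho_*\xi}\alpha=\int_\xi f^*\alpha\qquad(\xi\in H_p(L)).
\end{equation}

\para{2. The regulator.}
Let $n=2m-1$. The group $GL_N(\CC)$ acts by $h\mapsto ghg^*$ on the convex cone
$\PP_N$ of positive definite Hermitian matrices. It preserves the real closed form
$$\theta:=\frac{i^{1-m}}{n!}\,\Tr\bigl((h^{-1}dh)^n\bigr).$$
These forms are compatible with the inclusions $h\mapsto h\oplus1$, so they give
a functional on $H_n(GL(\CC))$. Its composition with the Hurewicz map is $r_m$.
This is the usual Borel regulator with values in $i^{m-1}\RR$, divided by
$i^{m-1}$ and by a nonzero rational number ([Bo], [Bu]; for this formula see [H]
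and [D], \S3). A rational factor does not affect theorem \ref{main}.

By the Milnor--Moore theorem [MM], $H_n(GL(\bqq))$ is the direct sum of
$K_n(\bqq)\otimes\QQ$ and the space of decomposable elements. The latter is
spanned by the images, under the block sums $GL_a\times GL_b\to GL_{a+b}$, of
products $\xi\times\eta$ of classes of positive degrees. Let ${\rm pr}$ be the
projection to the first summand. The restriction of $\theta$ to
$\PP_a\times\PP_b$ is the sum of its pullbacks from the two factors, and
$\xi\times\eta$ projects to zero in each factor. So by (\ref{funct}) the integral
of $\theta$ vanishes on decomposable elements, that is,
\begin{equation}\label{pr}
r_m({\rm pr}\,\zeta)=\int_\zeta\theta\qquad(\zeta\in H_n(GL(\bqq))).
\end{equation}

\section{The fundamental class of a hyperbolic manifold with cusps}

In this chapter $n\ge3$ and $q:=2^{n-1}$. We use s.~2.1 with $L=G$ and $X=\HH$.

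\para{1. Two classical facts.}
Write $M=\Gamma\bs\HH$, preserving orientations.

\medskip
(A) {\it For $n\ge3$, every lattice in $SO^+(n,1)$ is conjugate to a subgroup of
$G$.} This is the standard consequence of local rigidity: see [Ra], ch.~VI--VII,
[GR] for the noncompact case, and also [MR], ch.~3 for $n=3$. So we assume
$\Gamma\subset G$.

\medskip
(B) {\it The parabolic fixed points of $\Gamma$ form finitely many orbits. Let
$p_j$ be representatives and $\Gamma_j$ their stabilizers. In upper half-space
coordinates $(y,t)\in\RR^{n-1}\times\RR_{>0}$ with $p_j=\infty$, the group
$\Gamma_j$ consists of maps $(y,t)\mapsto(Ry+b,t)$ with $R\in SO(n-1)$, and
contains a lattice of translations of $\RR^{n-1}$ with finite index. The manifold
$M$ is obtained from a compact manifold $M_0$ by attaching the cusps
$U_j=\Gamma_j\bs\{t\ge t_j\}$ along the components $B_j=\Gamma_j\bs\{t=t_j\}$ of
$\partial M_0$.} This is the cusp decomposition together with Bieberbach's
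theorem, see [Rat]. For compact $M$ all sums over $j$ below are empty.

\para{2. Relative cycles and their volume.}
Orient the coordinates at $p_j$ so that $\omega=t^{-n}dt\wedge dy$, where
$dy=dy_1\wedge\dots\wedge dy_{n-1}$, and put
$$\beta_j:=-\frac{dy}{(n-1)\,t^{n-1}}.$$
This form is invariant under all maps $(y,t)\mapsto(\lambda Ry+b,\lambda t)$ with
$\lambda>0$, $R\in SO(n-1)$, so it depends only on $p_j$. With $B_j$ oriented as
a part of $\partial M_0$ we have
\begin{equation}\label{beta}
d\beta_j=\omega,\qquad\int_{B_j}\beta_j=-\vol(U_j).
\end{equation}

A {\it relative cycle} $(c,z_j)$ consists of a chain $c\in C_n(\Gamma)$ and
cycles $z_j\in C_{n-1}(\Gamma_j)$ such that $\partial c=\sum z_j$ in
$C_{n-1}(\Gamma)$. A {\it relative boundary} is one of the form
$(\partial a+\sum u_j,\ \partial u_j)$ with $a\in C_{n+1}(\Gamma)$ and
$u_j\in C_n(\Gamma_j)$. Denote the quotient space by $H_n(\Gamma,\{\Gamma_j\})$,
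and set
$$V(c,z_j):=\int_c\omega-\sum_j\int_{z_j}\beta_j.$$

\begin{lemma}\label{rel}
$V$ induces an isomorphism of $H_n(\Gamma,\{\Gamma_j\})$ onto $\QQ\cdot\vol(M)$.
\end{lemma}

{\bf Proof}. Our space is the $n$-th homology of the cone of the left column in
the commutative diagram
$$
\begin{array}{ccccc}
\bigoplus C_\bullet(\Gamma_j)&\stackrel{\sigma}{\longrightarrow}&
\bigoplus S_\bullet(\Gamma_j\bs\HH)&\longleftarrow&\bigoplus S_\bullet(B_j)\\
\downarrow&&\downarrow&&\downarrow\\
C_\bullet(\Gamma)&\stackrel{\sigma}{\longrightarrow}&S_\bullet(M)&
\longleftarrow&S_\bullet(M_0).
\end{array}
$$
The horizontal arrows are quasi-isomorphisms: on the left because
$S_\bullet(\HH)$ is a free resolution for $\Gamma$ and $\Gamma_j$, and on the
right because they are induced by inclusions of deformation retracts. So all three
cones have $n$-th homology $H_n(M_0,\partial M_0)=\QQ$. The formula for $V$ makes
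sense in each column, and by Stokes' formula it vanishes on relative boundaries.
By (\ref{beta}) its value on the fundamental class of $(M_0,\partial M_0)$ is
$\vol(M_0)+\sum\vol(U_j)=\vol(M)$. Lemma \ref{rel} is proved.

\para{3. Dilations.}
Let $T_j$ be the group of all translations $(y,t)\mapsto(y+b,t)$ that belong to
$G$. It has finite index in the group $E_j:=\Gamma_jT_j$, by (B). A {\it dilation
at $p_j$} is an element of $G$ of the form $(y,t)\mapsto(2y+b,2t)$. Conjugation
by a dilation doubles translations and does not change the rotation parts $R$.
So a dilation normalizes $T_j$ and $E_j$, and acts on $C_\bullet(E_j)$. Two
dilations at $p_j$ differ by an element of $T_j$, hence act in the same way.

\begin{lemma}\label{dil}
A dilation $\delta_j$ at $p_j$ exists. It acts on $H_p(E_j)$ as multiplication
by $2^p$.
\end{lemma}

{\bf Proof}. The isotropic line corresponding to $p_j$ is the image of
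$(\tau-1)^2$ for any translation $\tau\ne1$ in $\Gamma_j$. So it is spanned by a
vector $v\in k^{n+1}$. Put $v'=(v_0,-v_1,\dots,-v_n)$. The linear map which sends
$v$ to $2v$, sends $v'$ to $v'/2$ and fixes their orthogonal complement lies in
$G$. It is the shift by $\log2$ along a geodesic towards $p_j$, so it is a
dilation.

The group $T_j$ is abelian, so $H_p(T_j)=\Lambda^p(T_j\otimes\QQ)$ ([Br], V.6),
and $\delta_j$ acts on this space by $2^p$. The map $H_p(T_j)\to H_p(E_j)$ is
onto, since the index is finite ([Br], III.9). Lemma \ref{dil} is proved.

\para{4. Proof of theorem \ref{class}: the class and its volume.}
Let $(c,z_j)$ be a relative cycle. By lemma \ref{dil} there are chains
$w_j\in C_n(E_j)$ with
\begin{equation}\label{w}
\partial w_j=qz_j-\delta_jz_j\quad\mbox{in }C_{n-1}(E_j).
\end{equation}
In $C_{n-1}(G)$ this reads $\partial w_j=(q-1)z_j$. So we can define
$$\Phi(c,z_j):=\Bigl[\,c-\frac1{q-1}\sum_jw_j\,\Bigr]\in H_n(G).$$
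The form $\beta_j$ is invariant under $E_j$ and $\delta_j$. Hence
$$\int_{w_j}\omega=\int_{qz_j-\delta_jz_j}\beta_j=(q-1)\int_{z_j}\beta_j,$$
and therefore
\begin{equation}\label{vol}
\int_{\Phi(c,z_j)}\omega=V(c,z_j).
\end{equation}

Two choices of $w_j$ differ by a cycle, with class $\xi\in H_n(E_j)$. The classes
$\xi$ and $\delta_j\xi=2^n\xi$ have the same image in $H_n(G)$, so this image is
zero. Thus $\Phi$ is well defined and linear. It vanishes on a relative boundary
$(\partial a+\sum u_j,\ \partial u_j)$: take $w_j=qu_j-\delta_ju_j$, and the
resulting cycle of $G$ is $\partial a$.

By lemma \ref{rel} exactly one class in $H_n(\Gamma,\{\Gamma_j\})$ has
$V=\vol(M)$. Define $[M]$ to be its image under $\Phi$. Then
$\int_{[M]}\omega=\vol(M)$ by (\ref{vol}).

\para{5. Proof of theorem \ref{class}: naturality.}
Let $M'\to M$ be an orientation preserving Riemannian covering of degree $D$.
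Suppose that $[M']$ has been constructed from a lattice $\Gamma'\subset G$,
points $p'_l$ and chains $c',z'_l,w'_l$. The covering lifts to an isometry
$g\in SO^+(n,1)$ with $g\Gamma'g^{-1}\subset\Gamma$.

We may replace $g$ by an element of $G$. Indeed, consider the conditions
$Y\in SO^+(n,1)$ and $Ya=(gag^{-1})Y$, where $a$ runs over a finite generating set
of $\Gamma'$. They are polynomial equations and inequalities over the real closed
field $k$. They have the real solution $Y=g$, hence a solution in $k$ by Tarski's
principle [BCR].

Choose $g_l\in\Gamma g$ taking $p'_l$ to one of the points $p_j$, say $p_{j(l)}$.
Then $g_l$ conjugates $\Gamma'_l$ into $\Gamma_{j(l)}$, $E'_l$ into $E_{j(l)}$ and
dilations to dilations, and $g_l^*\beta_{j(l)}=\beta'_l$. Put
$$c=gc',\qquad z_j=\sum_{j(l)=j}g_lz'_l,\qquad w_j=\sum_{j(l)=j}g_lw'_l.$$
Then $(c,z_j)$ is a relative cycle with $V=\vol(M')=D\vol(M)$, so
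$\Phi(c,z_j)=D[M]$ by lemma \ref{rel}. On the other hand (\ref{w}) holds, and the
images of our chains in $C_\bullet(G)$ have not changed, so $\Phi(c,z_j)=[M']$.
Thus $[M']=D[M]$. The case of the identity map shows that $[M]$ does not depend
on the choice of $\Gamma$ and of the points $p_j$. Theorem \ref{class} is proved.

\section{Dirac matrices and the volume form}

In this chapter $n=2m-1\ge3$ and $N:=2^{m-1}$.

\para{1. Hyperbolic space inside $\PP_N$.}
There are Hermitian $N\times N$ matrices $e_1,\dots,e_n$ over $\ZZ[i]$ which
generate the full complex matrix algebra and satisfy
\begin{equation}\label{dirac}
e_a^2=1,\qquad e_ae_b=-e_be_a\quad(a\ne b),\qquad e_1e_2\cdots e_n=i^{m-1}.
\end{equation}
For $m=2$ take the Pauli matrices
$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
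To pass from $m$ to $m+1$ take
$e_1\otimes\sigma_1,\dots,e_n\otimes\sigma_1,\ 1\otimes\sigma_2,\ 1\otimes\sigma_3$.

For $x\in\RR^{n+1}$ put $h_\pm(x):=x_0\pm\sum_{a\ge1}x_ae_a$. By (\ref{dirac}),
\begin{equation}\label{cliff}
h_\pm(x)h_\mp(y)+h_\pm(y)h_\mp(x)=2\langle x,y\rangle.
\end{equation}
The matrix $\sum x_ae_a$ has trace zero and square $r^2:=x_1^2+\dots+x_n^2$. So
$h_\pm(x)$ has the eigenvalues $x_0+r$ and $x_0-r$, each $N/2$ times. In
particular $\det h_\pm(x)=\langle x,x\rangle^{N/2}$, and $h_+$ maps $\HH$ into
$\PP_N$.

The next lemma is the usual construction of the half-spinor representation.

\begin{lemma}\label{lift}
For every $A\in SO^+(n,1)$ there is $g\in SL_N(\CC)$ with
$$g\,h_+(x)\,g^*=h_+(Ax)\qquad\mbox{for all }x\in\RR^{n+1}.$$
It is unique up to an $N$-th root of unity. If $A\in G$, then $g\in SL_N(\bqq)$.
\end{lemma}

{\bf Proof}. For $\langle u,u\rangle=-1$ let $R_ux=x+2\langle x,u\rangle u$ be
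the reflection in $u^\perp$. The map $A$ is a product of such reflections, with
$u\in k^{n+1}$ if $A\in G$. Indeed, if $Ao\ne o$, the reflection with $u$
proportional to $Ao-o$ takes $Ao$ back to $o$, and what remains is an orthogonal
transformation of the definite space $o^\perp$. The number of reflections is even,
since $\det A=1$. So for existence we may assume $A=R_uR_v$.

By (\ref{cliff}), $h_\pm(u)h_\mp(x)h_\pm(u)=h_\pm(R_ux)$. Hence $g=h_+(u)h_-(v)$
has the required property. Its determinant is $(-1)^N=1$, and its entries are
algebraic if those of $u,v$ are.

For uniqueness let $A=1$. Taking $x=o$ we see that $g$ is unitary. Then $g$
commutes with every $e_a$, so it is a scalar of determinant one. Lemma \ref{lift}
is proved.

\begin{lemma}\label{trace}
On $\HH$ one has $h_+^*\theta=N\omega$.
\end{lemma}

{\bf Proof}. By lemma \ref{lift} both sides are $SO^+(n,1)$-invariant, so it is
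enough to compare them at $o$. There $h_+=1$ and $dh_+=\sum_{a\ge1}e_a\,dx_a$.
The $e_a$ anticommute and so do the $dx_a$. Therefore
$$(h_+^{-1}dh_+)^n=n!\;e_1\cdots e_n\;dx_1\wedge\dots\wedge dx_n
=n!\;i^{m-1}\,\omega\cdot{\rm Id}_N.$$
Taking the trace proves lemma \ref{trace}.

\para{2. Proof of theorem \ref{spin}.}
Let $\tilde G$ be the group of all matrices $g$ that lemma \ref{lift} associates
with elements of $G$, and let $\iota:\tilde G\to GL(\bqq)$ be the inclusion. The
homomorphism $\pi:\tilde G\to G$, $g\mapsto A$, is onto and has finite kernel. It
induces an isomorphism on rational homology, because $\QQ[G]$ is a direct summand
of $\QQ[\tilde G]$ and so a free resolution for $G$ is a projective resolution for
$\tilde G$. Define
$$s:=\frac1N\;{\rm pr}\circ\iota_*\circ\pi_*^{-1}:\quad
H_n(G)\longrightarrow K_n(\bqq)\otimes\QQ.$$
Let $\xi=\pi_*\tilde\xi$. The map $h_+:\HH\to\PP_N$ is $\tilde G$-equivariant. So
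(\ref{pr}), (\ref{funct}) and lemma \ref{trace} give
$$r_m(s(\xi))=\frac1N\int_{\iota_*\tilde\xi}\theta
=\frac1N\int_{\tilde\xi}h_+^*\theta=\int_{\tilde\xi}\omega=\int_\xi\omega.$$
This proves theorem \ref{spin}, and with it theorem \ref{main}.

\vskip 5mm\noindent
{\bf REFERENCES}
\begin{itemize}
\item[{[ABS]}] Atiyah M.F., Bott R., Shapiro A.: {\it Clifford modules}, Topology
3, suppl.~1 (1964), 3--38.
\item[{[BCR]}] Bochnak J., Coste M., Roy M.-F.: {\it Real algebraic geometry},
Springer, 1998.
\item[{[Bo]}] Borel A.: {\it Cohomologie de $SL_n$ et valeurs de fonctions z\^eta
aux points entiers}, Ann. Scuola Norm. Sup. Pisa 4 (1977), 613--636.
\item[{[Br]}] Brown K.S.: {\it Cohomology of groups}, Graduate Texts in Math. 87,
Springer, 1982.
\item[{[Bu]}] Burgos Gil J.I.: {\it The regulators of Beilinson and Borel}, CRM
Monograph Series 15, AMS, 2002.
\item[{[CJ]}] Cisneros-Molina J.L., Jones J.D.S.: {\it The Bloch invariant as a
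characteristic class in $B(SL_2(\CC),\mathfrak T)$}, Homology Homotopy Appl. 5
(2003), 325--344.
\item[{[D]}] Dan N.: {\it Multitransgression and regulators}, arXiv:0809.3460.
\item[{[DS]}] Dupont J.L., Sah C.-H.: {\it Scissors congruences II}, J. Pure Appl.
Algebra 25 (1982), 159--195.
\item[{[E]}] Emery V.: {\it On volumes of quasi-arithmetic hyperbolic lattices},
Selecta Math. 23 (2017); arXiv:1603.07349.
\item[{[GR]}] Garland H., Raghunathan M.S.: {\it Fundamental domains for lattices
in ($\RR$-)rank 1 semisimple Lie groups}, Ann. of Math. 92 (1970), 279--326.
\item[{[G]}] Goncharov A.B.: {\it Volumes of hyperbolic manifolds and mixed Tate
motives}, J. Amer. Math. Soc. 12 (1999), 569--618; arXiv:alg-geom/9601021.
\item[{[H]}] Hamida N.: {\it Description explicite du r\'egulateur de Borel},
C. R. Acad. Sci. Paris 330 (2000), 169--172.
\item[{[KiK]}] Kim I., Kim S., Kuessner T.: {\it Homological and Bloch invariants
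for $\QQ$-rank one spaces and flag structures}, arXiv:1210.7058.
\item[{[Ku]}] Kuessner T.: {\it Locally symmetric spaces and $K$-theory of number
fields}, Algebr. Geom. Topol. 12 (2012); arXiv:0904.0919.
\item[{[MR]}] Maclachlan C., Reid A.W.: {\it The arithmetic of hyperbolic
3-manifolds}, Graduate Texts in Math. 219, Springer, 2003.
\item[{[MM]}] Milnor J., Moore J.: {\it On the structure of Hopf algebras}, Ann.
of Math. 81 (1965), 211--264.
\item[{[NY]}] Neumann W.D., Yang J.: {\it Bloch invariants of hyperbolic
3-manifolds}, Duke Math. J. 96 (1999); arXiv:math/9712224.
\item[{[PP]}] Pitsch W., Porti J.: {\it Volumes of $SL_n(\CC)$-representations of
hyperbolic 3-manifolds}, Geom. Topol. 22 (2018).
\item[{[Ra]}] Raghunathan M.S.: {\it Discrete subgroups of Lie groups}, Springer,
1972.
\item[{[Rat]}] Ratcliffe J.G.: {\it Foundations of hyperbolic manifolds}, Graduate
Texts in Math. 149, 2nd ed., Springer, 2006.
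\end{itemize}

\end{document}
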